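\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{que}[THM]{Question}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{conv}[THM]{Convention}
\newtheorem{cons}[THM]{Construction}
\newtheorem{rmk}[THM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\w}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Transverse foliations on surgeries of L-space knots are $\R$-covered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset S^3$ be a hyperbolic L-space knot, and let $\psi$ be the suspension flow of its pseudo-Anosov monodromy. We prove that every foliation of a Dehn surgery on $K$ that is transverse to $\psi$ is $\R$-covered and regulated by $\psi$. We assume nothing about the orientability of the invariant foliations, or about how the foliation was built. Hence every such surgery has left-orderable fundamental group, with an action on $\R$ given by the leaf space. The proof has two parts. In any pseudo-Anosov mapping torus with connected boundary, we convert a transverse foliation that is not regulated into a co-oriented lamination which either misses the boundary or has a non-product complementary region. We then use Floer homology to exclude such laminations from the exterior of an L-space knot.
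\end{abstract}

\maketitle

\section{Introduction}

All $3$-manifolds in this paper are oriented, and all foliations and laminations are co-oriented.

The L-space conjecture \cite{BGW,Juh15} asserts that three properties of a closed irreducible $3$-manifold are equivalent: it is not an L-space, its fundamental group is left-orderable, and it has a taut foliation. A taut foliation gives an action of the fundamental group on the leaf space of its lift to the universal cover. When that leaf space is a line, the foliation is called \emph{$\R$-covered}, and the action yields a left order \cite{BRW}. In general the leaf space branches, and the branching is hard to see from the way the foliation was constructed. This lies behind a question of Brittenham--Naimi--Roberts \cite{BNR} and Calegari \cite{Cal02}.

\begin{que}\label{que}
Which atoroidal $3$-manifolds with a taut foliation have an $\R$-covered one?
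\end{que}

Zhao \cite{Zhao} recently produced $\R$-covered foliations on many Dehn fillings of pseudo-Anosov mapping tori, assuming that the invariant foliations are co-orientable and that the monodromy reverses their co-orientations. His foliations are built from systems of arcs in the fiber. He showed that a carefully chosen system gives an $\R$-covered foliation, and that every admissible system gives a foliation with at most one-sided branching. His main applications concern L-space knots, and he observed that for some of these knots the $\R$-covered surgeries are all the surgeries with a taut foliation.

We show that, for L-space knots, the absence of branching does not depend on the arcs, on the construction, or on co-orientability. It is forced by Floer homology.

\subsection{The main theorem}

\begin{conv}\label{conv}
Let $\varphi\colon\Sigma\to\Sigma$ be a pseudo-Anosov homeomorphism of a compact oriented surface, whose mapping torus $M$ has exactly one boundary component. Let $\psi$ be the suspension flow. It is tangent to $\partial M$, and the slope of its closed orbits on $\partial M$ is the \emph{degeneracy slope}.
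\end{conv}

\begin{defn}
A foliation $\F$ of $M$ is \emph{horizontal} if it is positively transverse to $\psi$, and the induced foliation $\partial\F$ of $\partial M$ has no Reeb annulus and has slope different from the degeneracy slope. We say that $\psi$ \emph{regulates} $\F$ if, in the universal cover, every orbit meets every leaf.
\end{defn}

A regulated foliation is $\R$-covered, since any one orbit parametrizes the leaf space. Any foliation that is transverse to $\psi$ and meets $\partial M$ in circles of slope $r$ is horizontal. It caps off to a taut foliation of the Dehn filling $M(r)$, transverse to the flow that $\psi$ induces there.

A knot in $S^3$ is an \emph{L-space knot} if it has a positive L-space surgery. Such knots are fibered \cite{Gh08,Ni}, so the exterior of a hyperbolic one is as in Convention~\ref{conv}.

\begin{THM}\label{main}
Let $M$ be the exterior of a hyperbolic L-space knot in $S^3$. Every horizontal foliation of $M$ whose boundary slope is not the meridian is regulated by $\psi$, and so is $\R$-covered.
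\end{THM}

\begin{COR}\label{cor:closed}
Let $K$ be a hyperbolic L-space knot and $r\in\Q$. Let $\F$ be any foliation of the exterior that is transverse to $\psi$ and meets the boundary in circles of slope $r$. Then the capped-off foliation of $S^3_r(K)$ is $\R$-covered. Every periodic orbit acts on its leaf space without fixed points, and $\pi_1(S^3_r(K))$ is left-orderable.
\end{COR}

\subsection{Applications}

Massoni and Zung \cite{MZ} call the set $\mathcal Z(\psi)$ of boundary slopes of foliations transverse to $\psi$ the \emph{ziggurat} of $\psi$. For a manifold with one boundary torus they prove that it is an interval. When the fiber is not planar, they prove that a rational slope is realized by a transverse foliation with boundary circles exactly when it is interior to $\mathcal Z(\psi)$. By work of Roberts \cite{Rob}, the interior contains the slope $0$. Corollary~\ref{cor:closed} therefore answers Question~\ref{que} on this whole interval.

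\begin{COR}\label{cor:zig}
Let $K$ be a hyperbolic L-space knot. For every rational $r$ in the interior of $\mathcal Z(\psi)$, the manifold $S^3_r(K)$ has an $\R$-covered foliation and left-orderable fundamental group. A surgery on $K$ has a foliation transverse to the induced flow if and only if it has an $\R$-covered foliation regulated by that flow.
\end{COR}

Zhao's foliations are transverse to $\psi$, so the alternative in his theorem disappears for these knots.

\begin{COR}\label{cor:zhao}
Let $K$ be a hyperbolic L-space knot satisfying the hypotheses of \cite{Zhao}. For every admissible system of arcs, and every slope in the interval considered there, the resulting foliation is $\R$-covered.
\end{COR}

We do not prove that $\mathcal Z(\psi)$ contains all slopes less than $2g(K)-1$. For any hyperbolic L-space knot for which it does, Corollary~\ref{cor:zig} shows that every non-L-space surgery is both $\R$-covered and left-orderable. We also make no claim about taut foliations that are not transverse to $\psi$.

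\subsection{Branching and laminations}

The first half of the proof involves no Floer homology, and holds for every monodromy.

\begin{THM}\label{dichotomy}
Let $M$ be as in Convention~\ref{conv}, and let $\F$ be a horizontal foliation that $\psi$ does not regulate. Then $M$ contains a nonempty lamination $\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] Some vector field tangent to $\partial M$ is positively transverse both to $\Lambda$ and to the fibration. Every leaf of $\Lambda$ meets a closed transversal.
\item[(b)] Either $\Lambda\cap\partial M=\emptyset$, or some complementary region of $\Lambda$ is not a product. In the second case, we may take the vector field to generate $\psi$ on $\partial M$, and $\Lambda\cap\partial M$ is obtained from $\partial\F$ by isotopy and by splitting leaves.
\end{enumerate}
\end{THM}

The lamination $\Lambda$ is usually not a sublamination of $\F$. It is assembled from the parts of the leaves that lie near the places where orbits run out of leaves to cross. The second half of the proof shows that no such $\Lambda$ exists for an L-space knot.

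\begin{rmk}
Some hypothesis on the knot is needed. Suppose that $\varphi$ has dilatation $k$ and preserves a co-orientation of its invariant foliations. Integrating one of the transverse measures gives a function $y$ on $\w\Sigma$, and the level sets of $y+k^{\pm t}$ on $\w\Sigma\times\R$ descend, for the appropriate sign, to a horizontal foliation of slope $0$. It is not regulated. These are transversely affine foliations of the kind used by Meigniez \cite{Mei} to obtain one-sided branching.
\end{rmk}

Several ingredients have their origin elsewhere. Projecting leaves to the orbit space goes back to Cooper--Long--Reid \cite{CLR} and Fenley \cite{Fen}. Part (a) of Lemma~\ref{lem:J} appears in \cite{Zhao} and \cite{Zung}. Part (c) is due to Zung \cite{Zung}, who used it to show that transverse foliations are carried by the whole veering branched surface. We use it instead to build a lamination on a subsurface, by gluing intervals along edges as he does. Calegari \cite{Cal03} obtained genuine laminations from one-sided branching, but those are transverse to the foliation. The idea of filling a non-product region in two ways and comparing Euler classes comes from the work of Gabai, Ghiggini \cite{Gh08} and Ni \cite{Ni} on fibered knots. The passage from foliations to Floer classes follows Eliashberg--Thurston \cite{ET} and Ozsv\'ath--Szab\'o \cite{OS04}.

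\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and collects the results that we quote. Section~\ref{sec:lam} proves Theorem~\ref{dichotomy}. Section~\ref{sec:euler} computes the Euler number of a taut foliation of an L-space knot exterior. Section~\ref{sec:proof} uses this to exclude the laminations of Theorem~\ref{dichotomy}, and proves Theorem~\ref{main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Foliations and laminations have $C^1$ leaves and continuous tangent planes; topological ones can be isotoped into this form \cite{Cal01}. A foliation is \emph{taut} if every leaf meets a closed transversal. A foliation of a torus is \emph{Reebless} if it has no Reeb annulus. It then has a slope, and every other rational slope is represented by a closed transversal that meets all leaves.

Let $\F$ be a horizontal foliation. It is taut, because periodic orbits of $\psi$ are dense. So each leaf of the lifted foliation is properly embedded in $\w M$ and separates it into a positive and a negative side. The leaf space $L$ is a simply connected, possibly non-Hausdorff, oriented $1$-manifold. We write $\lambda<\lambda'$ if there is a positive transversal from $\lambda$ to $\lambda'$. This is a strict partial order, and all such transversals meet the same leaves. In particular, the intersection of two intervals of $L$ is an interval.

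\subsection{Leaves and orbits}

The orbit space of the lifted flow is $\w\Sigma$. Collapse each boundary line of $\w\Sigma$ to a point, and call the result $\Or$. It has a singular flat structure, with stable and unstable foliations. Its \emph{singular points} are the interior singularities and the \emph{boundary points} just created. No stable or unstable segment joins two singular points.

A \emph{rectangle} is a closed flat rectangle in $\Or$ with stable and unstable sides and with no singular point in its interior. A stable or unstable \emph{segment} is compact, and may end at a singular point or pass through one along two adjacent prongs. A segment \emph{spans} a rectangle if it lies in the rectangle and joins two opposite sides.

For $p\in\Or$, let $I(p)\subset L$ be the set of leaves that meet the orbit $p$. It is an open interval. This also makes sense at a boundary point: since the slope of $\partial\F$ is not the degeneracy slope, all orbits in a boundary plane of $\w M$ meet the same leaves. For $X\subset\Or$, put
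\[J(X)=\bigcap_{p\in X}I(p).\]

\begin{LEM}\label{lem:J}
\textnormal{(a)} If $\sigma$ is an unstable segment, then $J(\sigma)$ is a nonempty open initial segment of $I(p)$ for each $p\in\sigma$. For a stable segment, the same holds with ``terminal'' in place of ``initial''.

\textnormal{(b)} If segments $\sigma_n$ decrease to a point $p$, then $I(p)=\bigcup_n J(\sigma_n)$.

\textnormal{(c)} If an unstable segment $\sigma$ spans a rectangle $R$, then $J(R)$ is a nonempty terminal segment of $J(\sigma)$.
\end{LEM}

\begin{proof}
Cover $M$ by finitely many boxes in which the flow is vertical and the leaves are horizontal. Far enough in the past, an unstable segment with no singular point in its interior is short enough to lie in one box. So all sufficiently low leaves that meet one of its orbits meet all of them. Openness follows from compactness of $\sigma$, and a segment through a singular point is a union of two such segments. This proves (a). Part (b) holds because a leaf that meets an orbit meets all nearby orbits.

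For (c), let $\sigma'$ be a stable segment spanning $R$, and let $p=\sigma\cap\sigma'$. Suppose that $J(\sigma)$ and $J(\sigma')$ are disjoint. They are open in $I(p)$, so some $\lambda\in I(p)$ lies in neither. Then $\lambda$ misses an orbit $q\in\sigma$, which by (a) lies on its negative side. It also misses an orbit $q'\in\sigma'$, which lies on its positive side. Let $x\in R$ be the point on the stable segment through $q$ and the unstable segment through $q'$. By (a), the orbit $x$ starts on the positive side of $\lambda$ and ends on the negative side. This contradicts positive transversality.

So $J(\sigma)\cap J(\sigma')\neq\emptyset$. If $\lambda$ lies in this set and $x\in R$, then (a) shows that $I(x)$ contains leaves above $\lambda$ and leaves below $\lambda$. Hence $\lambda\in I(x)$. Thus $J(R)=J(\sigma)\cap J(\sigma')$, which is terminal in $J(\sigma)$.
\end{proof}

\subsection{The veering triangulation}

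Let $\wh M$ be obtained from $M$ by blowing up each interior singular orbit to a boundary torus. Its interior carries the veering ideal triangulation \cite{Agol,Gue}. We lift the triangulation to the cover of $\wh M$ induced by $\w M\to M$, and use the following standard facts; see \cite{Gue,LMT}.

\begin{enumerate}
\item[(V1)] The tetrahedra $v$ correspond to the maximal rectangles $R(v)$, and fall into finitely many $\pi_1(M)$-orbits. Each side of $R(v)$ contains one singular point in its interior, and these are the vertices of $v$.
\item[(V2)] The $2$-skeleton can be placed as a branched surface positively transverse to the flow, so that each simplex projects to the convex hull of its vertices in $\Or$.
\item[(V3)] If a face has the tetrahedron $v$ below it and $v'$ above it, then $R(v')$ is narrower in the unstable direction, and longer in the stable direction, than $R(v)$. In particular, every unstable segment spanning $R(v)$ contains one spanning $R(v')$.
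\item[(V4)] The faces at an edge form two chains, each leading upward from the tetrahedron below the edge to the tetrahedron above it.
\end{enumerate}
Along an orbit, the unstable widths of the rectangles tend to $0$ in forward time and to $\infty$ in backward time.

\subsection{Sutured manifolds}

We write $R=R_+\cup R_-$ for the horizontal boundary of a sutured manifold $N$. In (S1)--(S3), $N$ is connected, taut and balanced, and lies in a rational homology sphere. Let $\operatorname{supp}N$ be the set of relative $\mathrm{Spin}^c$ structures in which the sutured Floer homology $SFH(N)$ is nonzero. A class $u\in H^1(N)$ pairs with differences of $\mathrm{Spin}^c$ structures, so it defines a function on them up to an additive constant. We denote this function by $u$ as well.

\begin{enumerate}
\item[(S1)] For each nonzero $u\in H^1(N)$, there are foliations $\G_+$ and $\G_-$ of $N$ that are tangent to $R$, are transverse to the sutures with no Reeb annuli there, and have no closed leaves. The values of $u$ on their $\mathrm{Spin}^c$ structures are the maximum and the minimum of $u$ on $\operatorname{supp}N$.

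Indeed, Gabai \cite{Ga83} constructs a foliation from any sutured hierarchy. Start with a well-groomed surface dual to $\pm u$, discard its closed components (they separate), and continue with surfaces that have no closed components \cite{Juh08}. The normal field of the foliation is outer for the first surface, and the outer structures are those that pair extremally with $u$ \cite[Lemma 4.5]{AFJ}.

\item[(S2)] Suppose that $u$ is dual to the noncompact leaves of a taut depth one foliation whose only compact leaves are the components of $R$. Then the summand of $SFH(N)$ on which $u$ takes one of its two extreme values is isomorphic to $\Z$ \cite{AFJ}.

\item[(S3)] If $SFH(N)\cong\Z$, then $N$ is a product \cite{Juh08}.

\item[(S4)] Suppose that $N$ is a taut sutured manifold with $R\neq\emptyset$ and with one toral suture. Then every nonempty open interval of slopes on that torus contains a rational slope whose Dehn filling is taut.

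Indeed, $R$ stays norm-minimizing for all but finitely many slopes, by the theorem of Gabai \cite{Ga87} and Sela \cite{Sela} applied to the double of $N$. The filling is irreducible for all but finitely many slopes \cite{GL}. Apart from finitely many exceptions, the slopes for which $R$ compresses are at distance at most one from finitely many fixed slopes \cite[\S2.4]{CGLS}. These sets do not cover an open interval.
\end{enumerate}

\section{Laminations from non-regulated foliations}\label{sec:lam}

In this section $\F$ is a horizontal foliation of $M$, and we prove Theorem~\ref{dichotomy}.

\subsection{An interval for each face}

Let $f$ be a face, with $v$ below it and $v'$ above it. Choose an unstable segment $\sigma$ spanning $R(v)$, and let $\sigma'\subset\sigma$ span $R(v')$. By Lemma~\ref{lem:J}(a), $J(\sigma)$ is an initial segment of $J(\sigma')$. Define
\[I_f=J(\sigma')\setminus J(\sigma).\]
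By Lemma~\ref{lem:J}(c), $I_f$ is the part of $J(R(v)\cap R(v'))$ that lies above $J(R(v))$. So it does not depend on $\sigma$, and the assignment $f\mapsto I_f$ is equivariant. Each $I_f$ is either empty, in which case we call $f$ \emph{empty}, or a half-open interval containing its lower endpoint.

\begin{LEM}\label{lem:edge}
\textnormal{(a)} At each edge, the intervals $I_f$ along either of the two chains of faces concatenate, in order, to the same subset of $L$.

\textnormal{(b)} If all faces are empty, then any two of the intervals $I(p)$, $p\in\Or$, have a common terminal segment.
\end{LEM}

\begin{proof}
(a) Let $\sigma_0$ span the rectangle of the tetrahedron below the edge. Use its subsegments for all the faces at the edge, and let $\sigma_1\subset\sigma_0$ span the rectangle of the tetrahedron above. Both concatenations equal $J(\sigma_1)\setminus J(\sigma_0)$.

(b) Any two of the intervals $J(R(v))$ have a common terminal segment, since any two tetrahedra are joined by a chain of faces. Let $p$ be nonsingular. The segments $\sigma_n$ through $p$ that span the rectangles along its forward orbit decrease to $p$, and $J(\sigma_n)$ is constant. So $I(p)=J(\sigma_0)$ by Lemma~\ref{lem:J}(b), and $I(p)$ ends in the same way as the intervals $J(R(v))$. A singular point shares a terminal segment with the points of its stable prongs.
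\end{proof}

Reversing the flow and the co-orientation of $\F$ exchanges initial and terminal segments. Two intervals with a common initial segment and a common terminal segment are equal. So if all faces are empty for both directions of the flow, then $I(p)$ is independent of $p$, and $\psi$ regulates $\F$. The conclusions of Theorem~\ref{dichotomy} are unchanged by this reversal, once we reverse the co-orientation of $\Lambda$. We may therefore assume from now on that
\[\text{some face is nonempty.}\]

\begin{cons}\label{cons:lam}
Let $E\subset L$ be the countable invariant set of lower endpoints of the nonempty intervals $I_f$. Enlarge each nonempty $I_f$ by a \emph{formal} point immediately below each $\lambda\in E\cap I_f$ other than its lower endpoint, and by a formal point at the top. The resulting ordered set $\wh I_f$ is order-isomorphic to a compact subset of $\R$, and its formal points are limits from below.

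By Lemma~\ref{lem:edge}(a), at each edge the two concatenations of the sets $\wh I_f$ are canonically order-isomorphic. Place $f\times\wh I_f$ in a thin neighborhood of $f$, with the second factor along the flow, and glue at the edges by these isomorphisms. The construction is equivariant. It gives a nonempty lamination $\wh\Lambda$ of $\wh M$, positively transverse to the flow.

In the cover, each leaf is either formal, or has a \emph{label} $\lambda\in L$ that is constant along it. A leaf that is isolated from below has a label.
\end{cons}

\subsection{The behavior on the boundary tori}

Let $p\in\Or$ be a periodic or singular point. Call an unstable prong at $p$ \emph{saturated} if $J(\sigma)=I(p)$ for some initial segment $\sigma$ of the prong.

The stabilizer of $p$ contains an element that preserves every prong, expands the unstable ones, and acts on $I(p)$ without fixed points. Hence, on a saturated prong, $J(\sigma)=I(p)$ for every initial segment $\sigma$. On a prong that is not saturated, the intervals $J(\sigma)$ are proper initial segments of $I(p)$, and their intersection over all initial segments $\sigma$ is empty.

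\begin{LEM}\label{lem:torus}
Let $z$ be a singular point, and let $T$ be the corresponding boundary torus of $\wh M$.

\textnormal{(a)} If all unstable prongs at $z$ are saturated, then $\wh\Lambda\cap T=\emptyset$.

\textnormal{(b)} Suppose that none is saturated. If $z$ is an interior point, then $\wh\Lambda\cap T$ consists of meridians of the singular orbit. If $z$ is a boundary point, then $\wh\Lambda\cap T$ is obtained from $\partial\F$ by isotopy and by splitting leaves.

\textnormal{(c)} Otherwise, $\wh\Lambda\cap T$ is obtained by splitting leaves from a union of disjoint Reeb annuli. Their boundary curves are parallel to the closed orbits on $T$, and both ends of each noncompact leaf run backward in time.

In all cases, $\wh\Lambda$ misses the closed orbits on $T$ that correspond to saturated prongs, and it misses the annulus between two adjacent ones.
\end{LEM}

\begin{proof}
The lift of $T$ at $z$ has coordinates $(\theta,t)$, where $\theta$ is a direction at $z$ and the flow lines are vertical. For a tetrahedron $v$ with vertex $z$, let $\sigma_v$ be the unstable segment through $z$ that spans $R(v)$. If $z$ lies on a stable side of $R(v)$, then $\sigma_v$ is an initial segment of one prong. If $z$ lies on an unstable side, then $\sigma_v$ is that side, and it runs along two adjacent prongs.

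Adjoin a largest element $\top$ to $I(z)$, and put $y(v)=\sup J(\sigma_v)$. Then $y(v)=\top$ exactly when the prongs used by $\sigma_v$ are saturated. For a face $f$ at $z$, with $v$ below it and $v'$ above it, we have $I_f=[y(v),y(v'))$.

Fix $\theta$, and let $(v_n)_{n\in\Z}$ be the tetrahedra along the corresponding vertical line. As $n\to+\infty$, the segments $\sigma_{v_n}$ shrink to $z$, so $y(v_n)\to\top$. As $n\to-\infty$, they grow without bound. If $\theta$ is an unstable direction, they exhaust that prong. Otherwise they exhaust the two unstable prongs on either side of $\theta$, because the corner at $z$ of a very wide rectangle with $z$ on a stable side is a thin cone about an unstable direction.

Call a maximal closed interval of directions that is spanned by consecutive saturated prongs a \emph{block}; a block may be a single direction. We conclude that if $\theta$ lies in a block, then all faces along the line $\theta$ are empty. If $\theta$ lies in no block, then the intervals of these faces concatenate to all of $I(z)$. This proves (a) and the last assertion.

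In case (b) there are no blocks. Each $\lambda\in I(z)$ labels a graph over all directions, and these graphs are ordered and permuted exactly as the points of $I(z)$ are. This proves (b).

In case (c), let $(a,b)$ be a component of the complement of the blocks. Each $\lambda\in I(z)$ labels a graph over $(a,b)$. This graph tends to $t=-\infty$ at both ends, since $y=\top$ along the lines $a$ and $b$. It remains to locate the formal leaves at the top of $I(z)$. These occur over $\theta$ exactly when $y(v_n)=\top$ for large $n$. That happens when $\theta$ lies between $a$ and the next stable direction, or between $b$ and the previous one. Over each of these two sectors we get one periodic curve. The two curves project to closed curves on $T$, and the other leaves spiral onto them. This is a split Reeb annulus.
\end{proof}

\begin{cons}\label{cons:cap}
We now recover $M$ from $\wh M$ by gluing a solid torus to each torus that came from an interior singular orbit. In case (b) of Lemma~\ref{lem:torus}, we cap the circles of $\wh\Lambda$ with meridian disks. In case (c), we cap each Reeb annulus with a half-Reeb component inside the solid torus, split along the same leaves. If case (c) occurs on $\partial M$, we attach a collar to $\partial M$ and cap the Reeb annuli inside the collar. Call the resulting lamination $\Lambda$.

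We check Theorem~\ref{dichotomy}(a). In a collar of each torus where we add caps, slide the leaves along the flow into standard position. In case (b), the circles then lie in fibers. In case (c), a half-Reeb component is modeled on $\Delta\times S^1$, where $\Delta$ is a half-disk lying in the fibers. Its interior leaves are graphs over $\Delta$ that tend to $-\infty$ along the diameter, and are co-oriented upward. Its boundary leaf is vertical. So the co-orientation of $\Lambda$ is nowhere opposite to that of the fibration. By a partition of unity, some vector field is positively transverse to both. It can be chosen tangent to $\partial M$, and to generate $\psi$ there if no collar was attached.

Every leaf passes over the interior of a face, and so meets a regular periodic orbit of $\psi$. This is a closed transversal.

Each cap joins leaves that have the same label, or joins formal leaves. So labels remain constant along the leaves of the lift $\w\Lambda\subset\w M$.
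\end{cons}

If some unstable prong at a boundary point is saturated, then $\Lambda\cap\partial M=\emptyset$, and Theorem~\ref{dichotomy} is proved. For the rest of this section, assume that
\begin{equation}\label{eq:unsat}
\text{no unstable prong at a boundary point is saturated.}
\end{equation}
Then $\Lambda\cap\partial M$ is as stated in the theorem, by Lemma~\ref{lem:torus}(b).

\subsection{A complementary region that is not a product}

\begin{LEM}\label{lem:two}
Some periodic point $p\in\Or$, not a boundary point, has two adjacent saturated unstable prongs.
\end{LEM}

\begin{proof}
The stable prongs at the boundary are dense in $\Sigma$. So we can choose a segment $\sigma$ in a nonsingular unstable leaf, with both endpoints on stable prongs of boundary points.

Cut $\sigma$ into two halves. Their intervals $J$ are both initial segments of the interval of the midpoint, so one of them equals $J(\sigma)$. Repeating this and applying Lemma~\ref{lem:J}(b), we find $q\in\sigma$ with $I(q)=J(\sigma)$.

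We claim that $q$ is not an endpoint of $\sigma$. Otherwise $q$ lies on a stable prong of a boundary point $z$. Take a thin rectangle $R$ with one stable side joining $q$ to $z$, and with unstable sides $\sigma_0\subset\sigma$ at $q$ and $\sigma_1$ at $z$. Then $J(\sigma_0)=I(q)$. By Lemma~\ref{lem:J}, the intervals $J(\sigma_1)$, $J(R)$, $I(q)$ and $I(z)$ have a common terminal segment. Since $J(\sigma_1)$ is initial in $I(z)$, it equals $I(z)$. This contradicts \eqref{eq:unsat}.

Let $v_1,v_2,\dots$ be tetrahedra along the forward orbit of $q$, and let $\sigma_n$ be the unstable segment through $q$ that spans $R(v_n)$. These segments contain $q$ in their interiors and decrease to $q$. For large $n$ they lie in $\sigma$, so $J(\sigma_n)=I(q)$. By (V1), we can choose large $i<j$ and $h\in\pi_1(M)$ such that $hv_i=v_j$ and $\sigma_j\subset\operatorname{int}\sigma_i$.

The map $h$ contracts the unstable direction of $R(v_i)$ and expands its stable direction. So it has a fixed point $p\in R(v_i)\cap R(v_j)$. Let $\rho$ be the unstable segment through $p$ that spans $R(v_i)$. Then $h\rho\subset\operatorname{int}\rho$, and $h\rho$ spans $R(v_j)$. By Lemma~\ref{lem:J}(c), both $J(\rho)$ and $J(h\rho)$ share a terminal segment with $I(q)$. Both are initial in $I(p)$, so they are equal. Hence $J(\rho)=J(h^n\rho)$ for all $n$, and $J(\rho)=I(p)$ by Lemma~\ref{lem:J}(b). The two prongs at $p$ that run along $\rho$ are therefore saturated. By \eqref{eq:unsat}, $p$ is not a boundary point.
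\end{proof}

\begin{LEM}\label{lem:nonproduct}
Some complementary region of $\Lambda$ is not a product.
\end{LEM}

\begin{proof}
Let $P_1$ and $P_2$ be the prongs at $p$ given by Lemma~\ref{lem:two}.

If $p$ is regular, compute $I_f$ for a face $f$ that meets the orbit $p$, using unstable segments through $p$. All of these have $J=I(p)$, so $f$ is empty. Thus the orbit $p$ lies in a complementary region $\w V$ of $\w\Lambda$. If $p$ is singular, the last assertion of Lemma~\ref{lem:torus} shows that the two lifted closed orbits on the blown-up torus that correspond to $P_1$ and $P_2$ lie in a single region $\w V$. In either case, the orbit through any nonsingular point of $P_i$ lies in $\w V$ for all sufficiently negative times.

Each prong has dense image in $\Sigma$, and some face is nonempty. So some orbit $p_i\in P_i\setminus\{p\}$ meets $\w\Lambda$. It first does so in a positive boundary leaf $\ell_i$ of $\w V$. This leaf is isolated from below, so it has a label $\lambda_i$, and $\lambda_i\in I_f$ for a face $f$ crossed by $p_i$. Compute $I_f$ using an unstable segment $\sigma$ through $p_i$. This segment lies in $P_1\cup P_2$, so $J(\sigma)\supset I(p)$. Hence $\lambda_i\in I(p_i)$, and $\lambda_i$ lies above every element of $I(p)$.

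Suppose that $\ell_1=\ell_2$. Then $\lambda_1=\lambda_2$, and this leaf of the lift of $\F$ projects to a connected subset of $\Or$ containing $p_1$ and $p_2$. The union of the stable prongs at $p$ separates $p_1$ from $p_2$. So $\lambda_1\in I(x)$ for some $x$ in that union. But $I(x)$ and $I(p)$ have a common terminal segment, so $\lambda_1$ lies below some element of $I(p)$. This is a contradiction.

Thus $\w V$ has at least two positive boundary leaves. A connected cover of a product region has only one.
\end{proof}

This completes the proof of Theorem~\ref{dichotomy}. \qed

\section{Euler numbers in the exterior of an L-space knot}\label{sec:euler}

From now on, $K$ is a nontrivial L-space knot of genus $g$, with exterior $M$ and fiber $\Sigma$.

Let $\G$ be a foliation of $M$ that is transverse to $\partial M$, and suppose that $\partial\G$ is Reebless with non-meridional slope. Orient the meridian $\mu$ so that it is represented by a positive transversal, and orient $\Sigma$ so that $\mu\cdot\Sigma=1$. Let $e(\G)$ be the Euler number of $T\G$ on $\Sigma$, relative to a vector field along $\partial M$ that is tangent to $\G$ and transverse to $\partial M$.

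\begin{prop}\label{prop:euler}
If $\G$ is taut, then $e(\G)=1-2g$.
\end{prop}

We use the invariant $\mathcal T\in HFK^-(-Y,K)$ of a transverse knot $K$ in a contact manifold $Y$ \cite{LOSS}, with coefficients in $\Z/2$. Its image under the map that sets $U=0$ is denoted $\wh{\mathcal T}\in\wh{HFK}(-Y,K)$. Both classes have Alexander grading $(sl(K)+1)/2$ \cite{OSt}.

\begin{LEM}\label{lem:loss}
Suppose that $\G$ is taut. For each of the two orientations of $S^3$, there is a positive contact structure in which $K$ is a transverse knot with $sl(K)=-e(\G)$ and $\wh{\mathcal T}\neq0$.
\end{LEM}

\begin{proof}
The hypotheses and the number $e(\G)$ do not depend on the orientation of $S^3$, so we fix either one.

\emph{Step 1: a closed manifold.} Let $r$ be the slope of $\partial\G$. Every circle homeomorphism is conjugate to homeomorphisms arbitrarily close to a rotation. So, after an isotopy in a collar, the line field of $\partial\G$ is as close as we wish to the constant field of slope $r$.

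A positive contact structure rotates in a definite direction as one moves out across a collar of $\partial M$. Choose a rational slope $s\neq r$ such that, rotating from $r$ in this direction, one passes the meridian before reaching $s$. Choose linear coordinates $(x,\theta)$ on $\partial M$ in which the $\theta$-circles have slope $s$ and are positively transverse to $\G$, and in which the $x$-circles are not longitudes. Let $z\geq0$ be the outward collar coordinate. We may choose the sign of $x$ so that $\ker(d\theta-a\,dx)$ is a positive contact structure exactly when $\partial_za>0$. Let $a_\mu$ be the constant for which $\ker(d\theta-a_\mu dx)$ is the meridional foliation. Then $\partial\G=\ker(d\theta-a\,dx)$ for a function $a<a_\mu$.

Let $X=S\times S^1$, where $S$ has large genus and one boundary circle. Form $W=M\cup X$, matching the circle fibers with the $\theta$-circles and $\partial S$ with an $x$-circle. By Wood \cite{Wood}, $\G$ extends over $X$ transversely to the fibers.

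Pull back to $X$ an area form on $S$, and cut it off in a thin collar of $\partial M$ inside $M$. Add finitely many closed $2$-forms supported near closed transversals in the interior of $M$. Since $\G$ is taut, this produces a closed form $\omega$ on $W$ that is positive on the leaves and is pulled back from $S$ on $X$. The group $H_2(W;\R)$ is spanned by vertical tori in $X$, and $\omega$ vanishes on them. So $\omega$ is exact.

\emph{Step 2: contact structures.} By \cite{Bow,KR}, the foliation of $W$ is $C^0$-approximated by a positive contact structure $\xi_+$ and a negative one $\xi_-$. We take them close enough that $\omega$ is positive on both.

We modify $\xi_+$ on $X$, away from $\partial X$. After a fiber-preserving change of coordinates that fixes $\partial X$, it has the form $\ker(d\theta-a\,dx)$ near $\partial X$, with $\partial_za>0$ and $a<a_\mu$. A circle bundle of Euler number $n$ over a closed surface of genus $k$ has a positive contact structure transverse to the fibers whenever $k\geq2$ and $|n|\leq2k-2$ \cite{Gir}. Remove a small neighborhood of a fiber, and choose the sign and size of $n$ suitably. For $k$ large, this gives a contact structure on $X$ that is transverse to the fibers, and that has the above form near $\partial X$ with $a>a_\mu$.

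Join the two structures across a collar by a function $a$ with $\partial_za>0$. Choose $a$ to depend only on $z$ near the level $z_\mu$ at which $a=a_\mu$. The new structure, still called $\xi_+$, is transverse to the fibers of $X$. So $\omega$ is still positive on it.

Let $\alpha$ be a $1$-form with $\alpha\wedge\omega>0$. For small $\varepsilon$, the form $\omega+\varepsilon\,d(t\alpha)$ makes $W\times[-1,1]$ a weak filling of $(W,\xi_+)\sqcup(-W,\xi_-)$ \cite{ET}. Cap off the second component \cite{El,Et}. Since the symplectic form is exact near $W$, the filling can be deformed to a strong one \cite{El}. Hence the Heegaard Floer contact class of $\xi_+$ is nonzero \cite{Gh06}.

\emph{Step 3: the transverse knot.} Put $M'=M\cup\{z\leq z_\mu\}$. Its boundary has a linear characteristic foliation by meridians. Collapsing these circles gives a contact structure on $S^3$ in which $K$ is transverse. The meridians are positively transverse on the nearby tori with $z<z_\mu$, so the transverse orientation of $K$ is that of $\partial\Sigma$. The field $\partial_z$ lies in $\xi_+$ throughout the collar. Hence $sl(K)=-e(\G)$.

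Perturb $\partial M'$ inside $W$ to a convex torus with two meridional dividing curves. By Stipsicz--V\'ertesi \cite{SV}, the sutured contact class of the resulting manifold is $\wh{\mathcal T}$; compare \cite{EV}. This manifold embeds in $(W,\xi_+)$, whose contact class is nonzero. So $\wh{\mathcal T}\neq0$ by \cite{HKM}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Put $A=(1-e(\G))/2$. By Lemma~\ref{lem:loss}, the map $HFK^-\to\wh{HFK}$ is nonzero in Alexander grading $A$, both for $K$ and for its mirror.

The knot Floer complex of $K$ is a staircase \cite{OS05}. It has generators $x_0,\dots,x_{2m}$, with Alexander gradings $g=A_0>\dots>A_{2m}=-g$ satisfying $A_{2m-j}=-A_j$. In the complex that computes $HFK^-$, the only nonzero differentials send $x_{2i+1}$ to a positive power of $U$ times $x_{2i}$. So, for $K$, the map is nonzero only in the gradings $A_j$ with $j$ even.

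The complex of the mirror is the dual complex. Its generators that are cycles are the $x_j^*$ with $j$ odd, together with $x_{2m}^*$, and $x_j^*$ has grading $-A_j$. So, for the mirror, the map is nonzero only in grading $g$ and in the gradings $A_j$ with $j$ odd. The only grading common to both lists is $g$. Hence $A=g$.
\end{proof}

\section{Excluding the laminations}\label{sec:proof}

\subsection{Complementary regions}

\begin{prop}\label{prop:nolam}
The exterior $M$ of a hyperbolic L-space knot contains no nonempty lamination that satisfies (a) and (b) of Theorem~\ref{dichotomy}, where $\partial\F$ is the boundary of a horizontal foliation and has non-meridional slope.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ is such a lamination, and let $\eta$ be the transverse vector field from (a). Closed surfaces in $M$ separate, and every leaf meets a closed transversal. So $\Lambda$ has no closed leaves.

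\emph{Step 1: the cores are taut.} All but finitely many completed complementary regions of $\Lambda$ are $I$-bundles fibered by orbit segments of $\eta$. Each remaining region $V$ is the union of a compact connected core $N$ and such $I$-bundles. After enlarging $N$, we may assume that the base of each of these $I$-bundles is noncompact.

The core is a sutured manifold. Its horizontal boundary $R$ lies in $\Lambda$. Its annular sutures are unions of orbit segments, and may run partly or entirely along $\partial M$. If $\Lambda$ misses $\partial M$, then one core has $\partial M$ as a toral suture. Every other boundary component of a core carries an annular suture, because $\Lambda$ has no closed leaves. The field $\eta$ shows that $\chi(R_+)=\chi(R_-)$. If $N$ is a product, then so is $V$.

Let $\beta$ be the closed $1$-form that defines the fibration, so that $\beta(\eta)>0$. Put $u=[\beta]|_N$. Choose a function $F$ on $N\setminus R$ that is supported in a collar of $R$, is nondecreasing along $\eta$, and tends to $\pm\infty$ at $R_\pm$. Then $\beta+dF$ defines a fibration of $N\setminus R$ over the circle, and together with $R$ its fibers foliate $N$.

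If some interior leaf is compact, then all are, and $N$ is a product. Otherwise this is a depth one foliation, whose only compact leaves are the components of $R$ and whose noncompact leaves are dual to a positive multiple of $u$. Any two points of $N\setminus R$ are joined by a positive transversal. So the foliation is taut, and $N$ is a taut sutured manifold \cite{Ga83}.

\emph{Step 2: extending $\Lambda$.} Suppose that each core, or its Dehn filling if it contains $\partial M$, is given a foliation as in (S1); on product cores we use the product foliation. On the sutures we may take this foliation transverse to the orbit segments. It then extends over the adjoining $I$-bundles, transversely to their fibers, because any holonomy on the compact boundary components of a noncompact surface extends over the surface. Fill the other complementary regions with product foliations.

The result is a foliation containing $\Lambda$. It has no closed leaves: a closed leaf cannot enter an $I$-bundle with noncompact base, cannot lie in a core, and cannot be a leaf of $\Lambda$ or be parallel to one.

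A foliation of a closed manifold with no closed leaves is taut. The same holds for a foliation of $M$ that is transverse to $\partial M$ and Reebless on $\partial M$. Indeed, a foliation that is not taut has a compact leaf that meets no closed transversal, and every leaf with boundary meets a closed transversal in $\partial M$.

\emph{Step 3: the case $\Lambda\cap\partial M=\emptyset$.} Let $N$ be the core containing $\partial M$. Every rational slope greater than $2g-1$ gives an L-space surgery. By (S4), one of these slopes $s$ makes $N(s)$ taut. Step 2 then gives a taut foliation of the L-space $S^3_s(K)$. This is impossible \cite{OS04,Bow,KR}.

\emph{Step 4: the case of a non-product region.} Now $\Lambda$ meets $\partial M$, and some core $N$ is not a product. This core is taut and balanced. By Step 1 and (S2), the part of $SFH(N)$ at one extreme value of $u$ is $\Z$. By (S3), this is not all of $SFH(N)$. So $u$ is not constant on $\operatorname{supp}N$. By (S1), there are foliations $\G_+$ and $\G_-$ of $N$ whose $\mathrm{Spin}^c$ structures $\s_\pm$ satisfy
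\[\langle u,\s_+-\s_-\rangle\neq0.\]

Apply Step 2 twice, using $\G_+$ and $\G_-$ on $N$ and the same foliations on the other cores. We obtain taut foliations $\F_+$ and $\F_-$ of $M$. On $\partial M$, both are transverse to $\psi$ and contain $\Lambda\cap\partial M$. So both are Reebless there, with the slope and co-orientation of $\partial\F$. By Proposition~\ref{prop:euler},
\[e(\F_+)=e(\F_-)=1-2g.\]

On the other hand, outside $N$ and along $\partial N$, the normal fields of $\F_+$ and $\F_-$ are homotopic through the natural straight-line homotopy. The difference of their relative Euler classes is therefore Poincar\'e dual to the image of $2(\s_+-\s_-)\in H_1(N)$. Since $[\beta]$ is dual to $\Sigma$, we get
\[e(\F_+)-e(\F_-)=\pm2\langle u,\s_+-\s_-\rangle\neq0.\]
This is a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
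If $\psi$ did not regulate the foliation, then Theorem~\ref{dichotomy} would give a lamination that Proposition~\ref{prop:nolam} excludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The foliation $\F$ is horizontal with slope $r$. By Theorem~\ref{main}, $L=I(p)\cong\R$ for every $p\in\Or$. Taking $p$ periodic shows that each periodic orbit acts on $L$ without fixed points.

Now take $p$ to be a boundary point. The element of slope $r$ in its stabilizer preserves every boundary leaf in the corresponding plane, so it acts trivially on $L$. Hence the whole kernel of $\pi_1(M)\to\pi_1(S^3_r(K))$ acts trivially on $L$. The lift of $\F$ to the corresponding cover of $M$ therefore has leaf space $L$. Capping the boundary circles does not change the leaf space, and it produces the universal cover of $S^3_r(K)$. So the capped foliation is $\R$-covered.

Finally, $S^3_r(K)$ is prime, since it has a taut foliation, and its fundamental group acts nontrivially on $\R$ preserving orientation. The group is left-orderable by \cite[Theorem 1.1]{BRW}.
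\end{proof}

Corollary~\ref{cor:zig} follows from Corollary~\ref{cor:closed} and the Dehn filling theorem of \cite{MZ} quoted in the introduction. Corollary~\ref{cor:zhao} follows because the foliations of \cite{Zhao} are transverse to $\psi$ and meet $\partial M$ in circles.

\end{document}
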